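# The Larkin–Ovchinnikov Length of Two-Dimensional Vortex Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from both sides the translational correlation length $R_c$ of the two-dimensional Ginzburg–Landau model with random impurities in the lowest Landau level. The length is defined as the inverse width of the first peak of the structure factor. We prove that at low temperature $R_c$ equals $|\alpha_T|/\sqrt\theta$ up to powers of a logarithm, where $\alpha_T$ is the reduced temperature and $\theta$ is the strength of the disorder. The bounds hold for every $\theta>0$ and are uniform in the size of the system. They involve no selection of diagrams, no replicas and no elastic approximation, and dislocations are not excluded.

## I. INTRODUCTION

Impurities limit the range of crystalline order among the vortices of a type-II superconductor. Larkin and Ovchinnikov (LO) [1] estimated this range $R_c$ by balancing the elastic energy of a lattice against the pinning energy, as in the argument of Imry and Ma [2]. The estimate takes the lattice and its elasticity for granted. In a thin film at nonzero temperature this requires justification.

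Yeo and Moore [3] approached the problem from the liquid side, by summing the parquet graphs of the Ginzburg–Landau (GL) model in the lowest Landau level (LLL). For disorder strengths $\theta\le0.3$ they found that the first peak of the structure factor sharpens on cooling, with $R_c\propto|\alpha_T|$. They left the connection with the LO argument open. Later work includes simulations [4], one of which found a similar linear growth, the addition of non-parquet graphs in the pure system [5], and variational replica calculations [6]. None of these controls the low-temperature limit.

Rigorous results are of two kinds. For lattice spin systems, Aizenman and Wehr [7] proved that random fields destroy long-range order, and Dario, Harel and Peled [8] gave rates. For the LLL model without disorder, the ground state is now known. Using the Fourier certificate for the triangular lattice constructed in Ref. [9], Di Fratta and Slastikov [10] and Cheng [11] showed that the triangular lattice minimizes the Abrikosov ratio. Cheng also obtained stability on a fixed torus and uniform control of radial correlations. Reference [12] proves that a rotating condensate is a single crystal when its total excess energy is below that of one cell. We know of no published proof of the LO law for the GL model.

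In this paper we prove that
$$
\frac{c\,\ell_c}{(\ln\ell_c)^{3/2}}\le R_c\le C\,\ell_c(\ln\ell_c)^{5/2},
\qquad \ell_c=\frac{|\alpha_T|}{\beta_\triangle\sqrt\theta},
\tag{1.1}
$$
where $\beta_\triangle=1.1595\ldots$ and $c,C$ are absolute constants. The conditions are that $\ell_c$ is large, that $\theta\ge(\ln\ell_c)^{-2}$, and that the system is large. For any fixed $\theta>0$, the first two hold at all sufficiently low temperatures.

Two estimates carry the proof. The first shows that the GL energy controls the local distance to a triangular lattice at any energy per vortex, with a constant independent of the volume. The second shows that the disorder suppresses every family of density patterns whose entropy per Larkin area is small. The second follows the strategy of Refs. [7,8], which combines slow deformations with convexity. The entropy form is needed because the lattice can choose its orientation locally.

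Section II defines the model and states the result that we take from Refs. [9,11]. Sections III and IV treat the pure energy and the disorder, respectively. Section V contains the precise form of (1.1) and completes its proof, and Sec. VI discusses its scope. A kernel calculation is left to the Appendix.

## II. THE STRUCTURE FACTOR

The model of Ref. [3] has the Boltzmann weight
$$
\exp\Big\{-\int d^2r\,\Big[(\alpha_H+\tau)|\Psi|^2+\frac\beta2|\Psi|^4\Big]\Big\},
\tag{2.1}
$$
where $\tau$ is Gaussian with zero mean and $\overline{\tau(r)\tau(r')}=\lambda\delta(r-r')$. We set the magnetic length to one. An LLL function is then $e^{-|z|^2/4}$ times an entire function of $z=r_1+ir_2$. The two parameters are $\alpha_T=\alpha_H\sqrt{2\pi/\beta}<0$ and $\theta=\lambda/\beta$.

From now on $\int$ means $\int d^2r/2\pi$, and $\|\cdot\|$ is the corresponding $L^2$ norm. We write $J$ for rotation by $90^\circ$ and $k\wedge k'=(Jk)\cdot k'$. The letters $c,C$ denote positive absolute constants whose values may change.

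Let $\Lambda$ be the triangular lattice with spacing $G=(4\pi/\sqrt3)^{1/2}\simeq2.69$. Its reciprocal lattice is $\Lambda^*=J\Lambda$. The Abrikosov solution $\psi_\triangle$ has simple zeros on $\Lambda$. Its density $\rho_\triangle=|\psi_\triangle|^2$ has mean one and Fourier coefficients of modulus $e^{-K^2/4}$, $K\in\Lambda^*$. The mean of $\rho_\triangle^2$ is $\beta_\triangle$.

We work on the torus $\mathbb R^2/\sqrt N\Lambda$, where $N$ is a perfect square, with the magnetic boundary conditions obeyed by $\psi_\triangle$. The LLL then has complex dimension $N$, and $\int1=N$. Rescaling $\Psi$ to a field $\psi$ with density $\rho=|\psi|^2$ turns (2.1) into a constant times $e^{-H}$, where
$$
H=\frac{g^2}{2}\,\mathcal E+s\int\xi\rho,\qquad
\mathcal E=\int(\rho^2-2\beta_\triangle\rho+\beta_\triangle),
\tag{2.2}
$$
$$
g=|\alpha_T|/\beta_\triangle,\qquad s=g\sqrt\theta,\qquad \ell_c=g^2/s .
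\tag{2.3}
$$
Here $\xi$ is white noise, normalized so that $\int\xi u$ has variance $\|u\|^2$. Brackets denote thermal averages and bars denote disorder averages. We put $F(\xi)=\ln\int d\psi\,e^{-H}$.

With $\rho_k=N^{-1}\int\rho\,e^{-ik\cdot r}$, the structure factor of Ref. [3] at $k\ne0$ is
$$
\Delta(k)=Ne^{k^2/2}\,\overline{\langle|\rho_k|^2\rangle}\Big/\Big[\overline{\langle\rho_0\rangle}\Big]^2 .
$$
Its peaks are rings, so we study the weight in an annulus,
$$
W(\kappa,\delta)=\sum_{||k|-\kappa|\le\delta}\overline{\langle|\rho_k|^2\rangle}
=N^{-1}\overline{\langle\|\Pi\rho\|^2\rangle}.
\tag{2.4}
$$
The operator $\Pi$ projects onto the wave vectors in the annulus. The first ring of a perfect lattice has weight $W_\triangle=6e^{-G^2/2}$. We define $1/R_c$ as the smallest $\delta$ for which $W(G,\delta)\ge W_\triangle/2$.

Apart from standard inequalities, we use one result from the literature. Let $n(k)=k^2/G^2$ and $\mathbb N=\{1,2,\ldots\}$. There is an absolute constant $a_0>0$ such that every LLL function on a torus satisfies
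$$
\sum_k|\rho_k|^2-\beta_\triangle\rho_0^2\ \ge\ a_0\sum_{k\ne0}\operatorname{dist}(n(k),\mathbb N)^2\,|\rho_k|^2 .
\tag{2.5}
$$
This is Eq. (4.2) of Ref. [11] combined with its Propositions 4.3 and 4.4, after dropping a factor larger than one. The estimates assumed in Proposition 4.3 there are taken from the computer-assisted construction of Ref. [9]. By (2.2), $\mathcal E/N$ is the left side of (2.5) plus $\beta_\triangle(\rho_0-1)^2$.

A *box* will be a rhombus with sides parallel to the basis vectors of $\Lambda$. A *tiling at scale $\ell$* is a partition of the torus into equal boxes with side between $\ell$ and $2\ell$. We use freely the following consequence of analyticity: the $L^2$ norm of an LLL function on a disc bounds its covariant derivatives on a smaller disc. In particular,
$$
|\nabla^j\rho|\le C\rho_*\quad(j\le2),\qquad
\rho_*(r)=\int_{r'}e^{-|r-r'|}\rho(r'),\qquad \|\rho_*\|\le C\|\rho\| .
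\tag{2.6}
$$

## III. RIGIDITY OF THE LATTICE: PURE SYSTEM

Let $\chi$ be the rapidly decreasing convolution kernel with Fourier multiplier $e^{-k^2}\sin[\pi n(k)]/\pi n(k)$. This multiplier equals one at $k=0$ and has simple zeros exactly on the circles $n(k)\in\mathbb N$. Equation (2.5) gives
$$
\|w\|^2\le C\mathcal E,\qquad w=\chi*(\rho-1).
\tag{3.1}
$$

Let $\mathcal T$ be the set of functions obtained from $\psi_\triangle$ by constant phases, rotations and magnetic translations. We call their densities *lattice densities*. They all have $w=0$. We first prove the converse on the infinite plane, then its linearized version, and finally a quantitative version.

### A. Configurations of zero energy

We show that *a bounded LLL function on the plane with $w\equiv0$ belongs to $\mathcal T$.*

For square-integrable $\psi$, the Fourier transform of $\rho$ is $e^{-k^2/4}A(k)$, with $A(k)=\langle\psi|D(k)|\psi\rangle$. The $D(k)$ are the Weyl operators of the guiding center, and $D(k)D(k')=e^{\pm ik\wedge k'/2}D(k+k')$.

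The operator that exchanges two copies of the LLL is $\int_qD(q)\otimes D(-q)$, and it leaves $\psi\otimes\psi$ unchanged. Put $p=k+k'$ and $q=(k-k')/2$. It follows that $B=A(k)A(k')$ obeys
$$
B(p,q)=\int_{q'}e^{iq\wedge q'}B(p,q').
\tag{3.2}
$$
This is a standard identity for ambiguity functions. Its $p=0$ case underlies the LLL sum rule [13].

Under the Bargmann transform, an LLL function of polynomial growth corresponds to a tempered distribution $u$ on the line. The function $A$ is a partial Fourier transform of $u\otimes\bar u$ in sum and difference coordinates [14]. Hence $A$ is a tempered distribution for every such $\psi$, and (3.2) extends by continuity.

Suppose that a tempered distribution $B$ obeys (3.2) and is unchanged on multiplication by $e^{2\pi in(k)}$ and by $e^{2\pi in(k')}$. Then $n(k)$ and $n(k')$ are integers on its support. Also, $B$ is unchanged on multiplication by
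$$
e^{2\pi i[n(k)-n(k')]}=e^{i\sqrt3\,p\cdot q}.
$$
By (3.2), it is therefore invariant under the shears $q\to q\pm\sqrt3Jp$. So $n(k\pm\sqrt3Jp)$ is an integer on the support as well.

Regard $k,k'$ as complex numbers and put $\zeta=\bar kk'/G^2$. Then
$$
n(k\pm\sqrt3Jp)=4n(k)+3n(k')+6\operatorname{Re}\zeta\mp2\sqrt3\operatorname{Im}\zeta .
$$
Thus $m_\pm=6\operatorname{Re}\zeta\pm2\sqrt3\operatorname{Im}\zeta$ are integers. With $\omega=e^{i\pi/3}$, the number $6\zeta=m_+\omega+m_-\bar\omega$ lies in the ring $\mathbb Z[\omega]$.

Its squared modulus, $36\,n(k)n(k')$, is divisible by $36$. In $\mathbb Z[\omega]$ the number $2$ is prime, and $3$ is a unit times the square of the prime $\sqrt{-3}$. Hence $6$ divides $6\zeta$, and
$$
\bar kk'/G^2\in\mathbb Z[\omega]\qquad\text{for }(k,k')\in\operatorname{supp}B .
\tag{3.3}
$$
The arithmetic of this ring was used in a different way for periodic states in Ref. [11].

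Now let $w\equiv0$. The function $e^{2\pi in(k)}-1$ is the multiplier of $\chi$ times a smooth function vanishing at $k=0$. Therefore $e^{2\pi in}A=A$, and (3.3) holds for all $k,k'\in\operatorname{supp}A$.

This support is not $\{0\}$. Indeed $\rho\not\equiv0$, and the identity
$$
\nabla^2\ln\rho=4\pi\sum_{\rm zeros}\delta(r-r_j)-2
\tag{3.4}
$$
forbids a constant density. By (3.3), the $\mathbb Z[\omega]$-module generated by the support is contained in a free module of rank one. Since $\mathbb Z[\omega]$ is a principal ideal domain, it equals $G\gamma\,\mathbb Z[\omega]$ for some $\gamma\neq0$. Applying (3.3) to linear combinations shows that $|\gamma|^2\in\mathbb N$.

A bounded function whose spectrum lies on a lattice is periodic. So $\rho$ is periodic on a triangular lattice with cell area $2\pi/|\gamma|^2$. By (3.4) each cell holds $1/|\gamma|^2$ zeros, which forces $|\gamma|=1$.

Divide $\psi$ by an element of $\mathcal T$ with the same zeros. The quotient is entire with periodic modulus, so it is constant. The constant has modulus one because $w=0$ fixes the mean density. This proves the claim.

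### B. Linearized configurations

Let $\dot\psi$ be an LLL function of polynomial growth, and put $\dot\rho=2\operatorname{Re}(\bar\psi_\triangle\dot\psi)$. We show that *if $\chi*\dot\rho=0$, then $\dot\psi$ is tangent to $\mathcal T$ at $\psi_\triangle$.* Call such a $\dot\rho$ admissible. Translations by $\Lambda$ preserve admissibility.

Suppose first that $\dot\rho$ is $\Lambda$-periodic. The Hessian of $\rho_\triangle$ at a zero is nondegenerate. By subtracting an infinitesimal translation, we can therefore make $\nabla\dot\rho$ vanish on $\Lambda$. Then $\dot\psi$ vanishes on $\Lambda$, and $\dot\psi/\psi_\triangle$ is entire with periodic real part. It is thus constant, and $\chi*\dot\rho=0$ makes the constant imaginary. So the claim holds in this case, and $\dot\rho=u\cdot\nabla\rho_\triangle$ for a constant vector $u$.

In general, the first variation of (3.2) shows that $\dot B=\dot A\otimes A+A\otimes\dot A$ obeys the assumptions leading to (3.3). Suppose that $k\in\operatorname{supp}\dot A$ were outside $\Lambda^*$, and take $k'\in\Lambda^*$ with $|k'|=G$. Near $(k,k')$ only the first term of $\dot B$ is present, so this point lies in the support of $\dot B$. Then (3.3) gives $k\in\Lambda^*$, a contradiction.

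Consequently
$$
\dot\rho=\sum_{K\in\Lambda^*}f_K(r)e^{iK\cdot r},
$$
where the $f_K$ are polynomials whose degrees are bounded by the growth exponent of $\dot\rho$. Let $m$ be the largest degree, and suppose $m\ge1$.

The $m$-fold difference of $\dot\rho$ along any vector of $\Lambda$ is periodic and admissible. By the periodic case, the part of $f_K$ of degree $m$ is $i(\rho_\triangle)_K\,K\cdot u(r)$. Here $u$ is a nonzero real vector field, homogeneous of degree $m$ and independent of $K$.

For $|K|=G$, the simple zero of the multiplier gives $\nabla^2f_K+2iK\cdot\nabla f_K=0$. The leading part of this equation is $K\cdot\nabla(K\cdot u)=0$. It holds for three distinct directions of $K$, so the symmetric part of $\nabla u$ vanishes. Hence $m=1$ and $u$ is an infinitesimal rotation. Subtracting that rotation returns us to the periodic case.

### C. Local order

Extend $\psi$ from the torus to the plane. For a site $x\in\Lambda$, let $d_x$ be the distance from $\psi$ to $\mathcal T$ in $L^2$ of the disc of radius $10$ around $x$. Let $\varphi_x\in\mathcal T$ be a nearest element. We prove that
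$$
\sum_{x\in\text{torus}}(d_x^2+d_x^4)\le C\mathcal E ,
\tag{3.5}
$$
with $C$ independent of $N$.

We need two preliminary bounds. The set $\mathcal T$ is the quotient of a four-dimensional group by a discrete subgroup, and it is compact. By analyticity it is an embedded submanifold of $L^2$ of any disc, so the intrinsic and $L^2$ distances are comparable. The generators of phases, translations and rotations produce functions that grow at most quadratically. Therefore, for $\varphi,\varphi'\in\mathcal T$ and any $x$,
$$
|\varphi(r)-\varphi'(r)|\le C(1+|r-x|)^2\,\|\varphi-\varphi'\|_{L^2(|r'-x|<1)} .
\tag{3.6}
$$

Next, choose a rapidly decreasing kernel $\chi_0\ge0$ that is positive for $|r|\le12$ and has spectrum in $|k|\le1$. Then $\chi_0=\chi_1*\chi$ with $\chi_1$ rapidly decreasing. This gives
$$
d_x^2+\sup_{|r-x|\le10}\rho(r)\le C\,[1+|\chi_1*w|(x)] .
\tag{3.7}
$$
Put $\tilde d_x=\min(d_x,1)$. By (3.7), $d_x^2+d_x^4\le C[\tilde d_x^2+|\chi_1*w|^2(x)]$. In view of (3.1), it is enough to prove $\sum\tilde d_x^2\le C\|w\|^2$.

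We claim that for every $M$ there is a $C_M$ such that
$$
\tilde d_x\le M\tilde d_0(1+|x|)^2\ \ \text{for all }x
\quad\Longrightarrow\quad
\tilde d_0^2\le C_M\int_{\mathbb R^2}\frac{w^2}{(1+|r|)^{3}} .
\tag{3.8}
$$

Suppose not. Then there are functions $\psi_j$ that satisfy the hypothesis, with $\delta_j=\tilde d_0>0$, for which the integral is at most $\delta_j^2/j$. By (3.7),
$$
|\psi_j|^2\le C[1+j^{-1/2}(1+|r|)^{3/2}].
$$
A subsequence converges locally uniformly to a bounded LLL function with $w=0$. By Sec. III A the limit lies in $\mathcal T$, so $\delta_j\to0$.

The hypothesis and the last bound give $d_x\le CM\delta_j(1+|x|)^3$. On the unit disc around $x$, the fits at $x$ and at a neighboring site $x'$ differ by at most $d_x+d_{x'}$. Let $\varphi^{(j)}$ be the fit at the origin. Summing (3.6) along a shortest lattice path gives
$$
|\psi_j-\varphi^{(j)}|\le CM\delta_j(1+|r|)^6 .
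$$

Along a further subsequence, $\varphi^{(j)}\to\varphi\in\mathcal T$ and $(\psi_j-\varphi^{(j)})/\delta_j\to\dot\psi$ locally uniformly. The limit $\dot\psi$ has polynomial growth. On the disc around the origin it has norm one and is orthogonal to the tangent space at $\varphi$, for the real inner product.

By dominated convergence, $w_j/\delta_j\to\chi*2\operatorname{Re}(\bar\varphi\dot\psi)$. This limit is zero by the choice of $\psi_j$. Section III B then says that $\dot\psi$ is tangent to $\mathcal T$, which is a contradiction. This proves (3.8).

Apply (3.8) with the origin at any site $x_0$. Either its conclusion holds or its hypothesis fails, so in both cases
$$
\tilde d_{x_0}^2\le C_M\int_{\mathbb R^2}\frac{w^2}{(1+|r-x_0|)^{3}}
+\frac1{M^2}\sum_{x\in\Lambda}\frac{\tilde d_x^2}{(1+|x-x_0|)^{4}} .
$$
Sum over the sites $x_0$ of the torus, and take $M$ large enough to absorb the last term. This proves (3.5).

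### D. Order in a box

For a box $Q$ of side $\ell\ge1$, let $e(Q)$ be the sum of $d_x^2+d_x^4$ over the sites within distance $10$ of $Q$. By (3.5), the sum of $e(Q)$ over a tiling is at most $C\mathcal E$. We show that there is a lattice density $\sigma$ with
$$
\|\rho-\sigma\|_{L^2(Q)}^2\le C\ell^2e(Q).
\tag{3.9}
$$

If $e(Q)$ exceeds a small absolute constant, any $\sigma$ will do, since the left side is at most $C[\ell^2+e(Q)]$. This case covers the boxes that contain defects.

Otherwise all the relevant $d_x$ are small. Write $|\varphi_x|^2=\rho_\triangle\circ y_x$, where $y_x$ is an orientation-preserving rigid motion. It is determined up to the discrete symmetry group of $\rho_\triangle$.

The lattice densities also form a compact embedded manifold. Hence for neighbors $x,x'$ there is a unique symmetry $\gamma_{xx'}$ with $|y_x-\gamma_{xx'}y_{x'}|\le C(d_x+d_{x'})$ near $x$. The product of these symmetries around an elementary triangle is close to the identity, and so equals it. The cells that meet $Q$ form a parallelogram, which is simply connected. We can therefore choose the $y_x$ so that all $\gamma_{xx'}$ are the identity.

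Let $y$ interpolate the values $y_x(x)$ linearly on each triangle. On a triangle with vertex $x$, both $|y-y_x|$ and $|\nabla y-\nabla y_x|$ are at most $C$ times the sum of $d$ over the three vertices.

The rigidity theorem of Friesecke, James and Müller [15] provides a rotation $O$ with
$$
\|\nabla y-O\|_{L^2(Q)}\le C\|\operatorname{dist}(\nabla y,SO(2))\|_{L^2(Q)}\le Ce(Q)^{1/2},
$$
where $C$ depends only on the shape of $Q$. By the Poincaré inequality, $y$ is within $C\ell e(Q)^{1/2}$ of a rigid motion in $L^2(Q)$. Since $\rho_\triangle$ is Lipschitz, composing it with that motion gives (3.9). This use of geometric rigidity follows the treatment of defect-free crystals in Ref. [16].

## IV. PINNING: DISORDERED CASE

Throughout this section $\ell_c$ exceeds a large absolute constant, $g\ge1$ and $N\ge\ell_c^4$.

### A. Short distances

We first bound the energy that any configuration can gain from the impurities, by chaining over length scales.

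Start from a tiling at scale $\ell_c$. Divide each box into four, repeatedly, until the side lies in $[1,2)$. There are at most $C\ln\ell_c$ levels. We write $\ell_Q$ for the side of $Q$ and $Q^+$ for its parent.

For each box, fix a set $\mathcal S_Q$ of at most $C\ell_c^7$ lattice densities that approximates every lattice density within $\ell_c^{-2}$ in $C^2(Q)$. Such a set is obtained by discretizing two translations and one angle. By (3.9), each $\psi$ determines elements $\sigma_Q\in\mathcal S_Q$ with
$$
\|\rho-\sigma_Q\|^2_{L^2(Q)}\le C\ell_Q^2\,[e(Q)+\ell_c^{-4}].
\tag{4.1}
$$
For the smallest boxes we take $\sigma_Q$ close to $|\varphi_x|^2$ for a nearby site $x$. Then (4.1) also holds in the Sobolev norm $H^2(Q)$.

Now decompose
$$
\rho=\sum_{\rm smallest}1_Q(\rho-\sigma_Q)+\sum_{\rm not\ largest}1_Q(\sigma_Q-\sigma_{Q^+})+\sum_{\rm largest}1_Q\sigma_Q .
\tag{4.2}
$$

For a smallest box, let $X'_Q$ be the norm of the functional $u\mapsto\int_Q\xi u$ on $H^2(Q)$. The embedding of $H^2(Q)$ in $L^2(Q)$ is Hilbert–Schmidt, so $\overline{X_Q'^2}\le C$.

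For any box, let $X_Q$ be the maximum of $|\int_Q\xi u|/\|u\|_{L^2(Q)}$ over the nonzero $u\in\mathcal S_Q-\mathcal S_{Q^+}$. For the largest boxes, use $u\in\mathcal S_Q$ instead. This is a maximum of at most $C\ell_c^{14}$ standard Gaussian variables, so $\overline{X_Q^2}\le C\ln\ell_c$.

Put $\Xi=\sum X_Q'^2+\sum\ell_Q^2X_Q^2$, with the second sum over all levels. Then $\overline\Xi\le CN(\ln\ell_c)^2$. Equations (4.1) and (4.2) and the Cauchy–Schwarz inequality give
$$
\Big|\int\xi\rho\Big|\le C\big[\Xi\,(\mathcal E+N\ell_c^{-4})\ln\ell_c\big]^{1/2}+C\ell_c\sum_{\rm largest}X_Q .
$$
Recall that $s^2/g^2=s/\ell_c=\theta$. There is therefore a variable $Y$, depending only on $\xi$, such that
$$
s\Big|\int\xi\rho\Big|\le\frac{g^2}4\mathcal E+Y\quad\text{for all }\psi,
\qquad \overline Y\le CN\theta(\ln\ell_c)^3 .
\tag{4.3}
$$

To include thermal fluctuations, we combine (4.3) with Jensen's inequality:
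$$
\frac{g^2}8\langle\mathcal E\rangle\le\ln\langle e^{g^2\mathcal E/8}\rangle
\le2Y+\ln\int d\psi\,e^{-g^2\mathcal E/8}-\ln\int d\psi\,e^{-3g^2\mathcal E/4}.
$$
The first integral is at most $e^{CN}$, because $\mathcal E\ge N(\rho_0-1)^2$ and $N\rho_0=\|\psi\|^2$.

For the second integral, use the Gibbs variational principle with the trial field $\psi_\triangle+\Gamma/g$. Here $\Gamma$ has independent standard complex Gaussian coefficients in an orthonormal basis. The trial field has mean $\mathcal E$ at most $CN/g^2$ and entropy $N\ln(\pi e/g^2)$. It follows that
$$
\overline{\langle\mathcal E\rangle}\le CNg^{-2}\big[\theta(\ln\ell_c)^3+1+\ln g\big].
$$

Assume now that $\theta\ge(\ln\ell_c)^{-2}$. Since $\ln g\le\ln\ell_c+\theta$, the first term dominates, and
$$
\overline{\langle\mathcal E\rangle}\le CN\varepsilon^2,\qquad \varepsilon=(\ln\ell_c)^{3/2}/\ell_c .
\tag{4.4}
$$
For any tiling at a scale $1\le\ell\le\ell_c$, choose $\mathcal S_Q$ and $\sigma_Q$ as in (4.1), and put $\rho^\ell=\sum1_Q\sigma_Q$. This function is bounded by an absolute constant, and
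$$
\overline{\langle\|\rho-\rho^\ell\|^2\rangle}\le CN\ell^2\varepsilon^2 .
\tag{4.5}
$$

### B. Long distances

This subsection uses neither (2.5) nor a lower bound on $\theta$. We add a fixed external field $h$ to $\xi$, with $\|h\|\le8b\sqrt N$ and $b\le1$. We shall show that the mean density $\bar\rho_h=\overline{\langle\rho\rangle}$ in this field is only weakly modulated when $b\ll1/\ell_c$.

Let $\xi_*=(1-\nabla^2)^{-1}\xi$, so that $\overline{\|\xi_*\|^2}\le CN$. By (2.6), $|\int\xi\rho|\le C\|\xi_*\|\,\|\rho\|$. Rescaling $\psi$ in the partition function gives the identity
$$
\Big\langle g^2\int(\rho^2-\beta_\triangle\rho)+s\int(\xi+h)\rho\Big\rangle=N .
$$
Together these imply
$$
\langle\|\rho\|^2\rangle\le C\big(N+\ell_c^{-2}\|\xi_*\|^2\big).
\tag{4.6}
$$

Take a tiling at a scale $\ell_c\le\ell\le N^{2/5}$, a box $Q$ of it, and a unit vector $a$. Let $2Q$ and $3Q$ be the concentric enlargements of $Q$. Choose a smooth function $f$ supported in $3Q$, with $|\nabla^jf|\le C_j\ell^{1-j}$, such that $v=J\nabla f$ equals $a$ on $2Q$.

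The flow $\Phi_t$ of $v$ preserves area. Hence $\xi_t=\xi\circ\Phi_t$ is again white noise.

We cannot move $\psi$ by this flow and remain in the LLL. We use instead the unitary operator $e^{itPfP}$, where $P$ is the LLL projector, and define
$$
\rho_t=|e^{itPfP}\psi|^2\circ\Phi_{-t}.
$$
Let $m_Q(r)=e^{-\operatorname{dist}(r,3Q)}$. The Appendix shows that the time derivatives at $t=0$ satisfy
$$
|\nabla^j\dot\rho|\le C\ell^{-1}m_Q\rho_*,\qquad
|\nabla^j\ddot\rho|\le C\ell^{-2}m_Q\rho_*\qquad(j\le2).
\tag{4.7}
$$

Make the substitution $\psi\to e^{itPfP}\psi$ in $F(\xi_t+h)$. It preserves $d\psi$ and $\int\rho$. The part of the Hamiltonian that depends on $t$ becomes
$$
H_t=\frac{g^2}2\int\rho_t^2+s\int\xi\rho_t+s\int h\,(\rho_t\circ\Phi_t).
$$
The second derivative of $F(\xi_t+h)$ at $t=0$ is the thermal variance of $\dot H$ minus $\langle\ddot H\rangle$. By (2.6) and (4.7), it is at least $-\mathcal K_Q(\xi)$, where
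$$
\mathcal K_Q=C\Big\langle\int m_Q\big[g^2\ell^{-2}\rho_*^2+s\ell^{-2}|\xi_*|\rho_*+s|h|\rho_*\big]\Big\rangle .
$$
At other times the same bound holds with $\xi_t$ in place of $\xi$. Since $\sum_Qm_Q\le C$ and $s\le g^2$, Eq. (4.6) gives
$$
\sum_Q\overline{\mathcal K_Q}\le CN(g^2\ell^{-2}+sb).
\tag{4.8}
$$

Now consider the second difference
$$
\Theta_Q=F(\xi_1+h)+F(\xi_{-1}+h)-2F(\xi+h).
$$
It has mean zero, and it is at least $-\int_{-1}^1(1-|t|)\mathcal K_Q(\xi_t)\,dt$. Therefore $\overline{|\Theta_Q|}\le2\overline{\mathcal K_Q}$.

Let $u$ be real, supported in $Q$, with $\|u\|=1$. Put $X=\int\xi u$ and $X_\pm=\int\xi\,u(\cdot\pm a)$. We write $[X]_T$ for $X$ truncated to the interval $[-T,T]$. The flow is a translation near $Q$, so invariance of the noise gives
$$
\overline{[X]_T\,\Theta_Q}=\overline{F(\xi+h)\,\big([X_+]_T+[X_-]_T-2[X]_T\big)} .
\tag{4.9}
$$
The left side is at most $2T\overline{\mathcal K_Q}$ in modulus.

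On the right side, Gaussian integration by parts gives $\overline{FX}=-s\int u\bar\rho_h$. The variable $X-[X]_T$ has mean zero and root mean square at most $1/T$. The Gaussian Poincaré inequality in the single variable $X$ then bounds the truncation error by
$$
\frac sT\Big[\overline{\Big\langle\int_{2Q}\rho^2\Big\rangle}\Big]^{1/2}.
$$
The same argument applies to $X_\pm$. Taking the supremum over $u$, we obtain
$$
\|\bar\rho_h(\cdot+a)+\bar\rho_h(\cdot-a)-2\bar\rho_h\|_{L^2(Q)}
\le\frac{2T}s\overline{\mathcal K_Q}+\frac4T\Big[\overline{\Big\langle\int_{2Q}\rho^2\Big\rangle}\Big]^{1/2}.
$$

Let $\mathcal L$ be the difference operator with multiplier $4-2\cos k_1-2\cos k_2$. This multiplier is bounded away from zero for $1\le|k|\le5$. Apply the last inequality with $a$ along each axis, pass to $L^1(Q)$ at the cost of a factor $C\ell$, and sum over boxes. By (4.6) and (4.8),
$$
\int|\mathcal L\bar\rho_h|\le CN\big[T(\ell_c/\ell+b\ell)+1/T\big].
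\tag{4.10}
$$

We now convert this response bound into a statement at zero external field. *If $\mathcal U$ is a fixed family of at most $e^{SN}$ real functions with $|u|\le1$, and $N^{-1}\le S\le\ell_c^{-2}$, then*
$$
\overline{\Big\langle\max_{u\in\mathcal U}\int u\,\mathcal L\rho\Big\rangle}\le CN(\ell_c^2S)^{1/10}.
\tag{4.11}
$$

To prove it, put $h_u=-b\mathcal Lu$. Jensen's inequality gives
$$
sb\Big\langle\max_u\int u\,\mathcal L\rho\Big\rangle\le SN+\max_u\,[F(\xi+h_u)-F(\xi)].
\tag{4.12}
$$
Since $F$ is convex, the mean of $F(\xi+h_u)-F(\xi)$ is at most $sb\int|\mathcal L\bar\rho_{h_u}|$.

To control the fluctuations of $F=F(\xi+h_u)$, we use the Maurey–Pisier inequality [17],
$$
\overline{e^{t(F-\overline F)}}\le\overline{e^{\pi^2t^2\|\nabla F\|^2/8}} .
$$
Here $\|\nabla F\|^2=s^2\|\langle\rho\rangle\|^2$ is bounded by (4.6). The covariance of $\xi_*$ has norm at most one and trace at most $CN$. So the right side is at most $e^{Ct^2s^2N}$ whenever $0<ts\le c$.

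Take $ts=c\sqrt S$, and bound the exponential of a maximum by the sum of the exponentials. The mean of $\max_u(F-\overline F)$ is then at most $CsN\sqrt S$. The term $SN$ in (4.12) obeys the same bound, because $\sqrt S\le1/\ell_c\le s$.

By (4.10), the left side of (4.11) is therefore at most
$$
CN\big[T(\ell_c/\ell+b\ell)+1/T+\sqrt S/b\big].
$$
With $\varsigma=(\ell_c^2S)^{1/10}$, choose $T=1/\varsigma$, $\ell=\ell_c/\varsigma^2$ and $b=\varsigma^4/\ell_c$. These values are allowed, since $\ell\le\ell_c^{3/5}N^{1/5}\le N^{7/20}$. Each term in the bracket equals $\varsigma$, which proves (4.11).

## V. RESULTS AND ANALYSIS

We can now state the main result precisely.

**Theorem.** *For each $\eta\in(0,1)$ there are positive constants $c_\eta,C_\eta,\ell_\eta$, depending only on $\eta$, with the following property. If $\ell_c\ge\ell_\eta$, $\theta\ge(\ln\ell_c)^{-2}$ and $N\ge\ell_c^4$, then*
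$$
|W(G,\delta)-W_\triangle|\le\eta\qquad\text{for}\quad C_\eta\frac{(\ln\ell_c)^{3/2}}{\ell_c}\le\delta\le1,
\tag{5.1}
$$
$$
W(\kappa,\delta)\le\eta\qquad\text{for}\quad2\le\kappa\le4,\quad \delta\le\frac{c_\eta}{\ell_c(\ln\ell_c)^{5/2}} .
\tag{5.2}
$$

Taking $\eta=W_\triangle/4$ gives (1.1). The fraction $1/2$ in the definition of $R_c$ can be replaced by any other fraction, with a change only in the constants. Note that the assumptions imply $g\ge1$, so all of Sec. IV applies.

### A. Lower bound on $R_c$

Take $\kappa=G$ and a tiling with $1\ll\delta\ell$ and $\ell\le\ell_c$. Expanding each $\sigma_Q$ in plane waves, we write $\rho^\ell=\sum_{K\in\Lambda^*}u_K$. In each box, $u_K$ is a plane wave with amplitude $e^{-K^2/4}$ and wave number $|K|$.

Cut $u_K$ off smoothly in a layer of width $1/\delta$ inside the boundary of each box, and call the result $\tilde u_K$. The layers occupy a fraction at most $C/\delta\ell$ of the area. Thus
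$$
\|u_K-\tilde u_K\|+\delta^{-1}\|(\nabla^2+K^2)\tilde u_K\|\le C(1+|K|)e^{-K^2/4}(N/\delta\ell)^{1/2}.
$$

For $|K|=G$, we have $|k^2-K^2|\ge G\delta$ outside the annulus. For every other $K$, we have $|k^2-K^2|\ge c$ inside it. So $\Pi\rho^\ell$ differs from $\sum_{|K|=G}u_K$ by at most $C(N/\delta\ell)^{1/2}$ in norm. The squared norm of this last sum is $N[W_\triangle+O(1/\ell)]$.

Together with (4.5), this gives
$$
\big|W(G,\delta)^{1/2}-W_\triangle^{1/2}\big|\le C\big[\ell\varepsilon+(\delta\ell)^{-1/2}\big].
$$
For $\delta\gg\varepsilon$ we may choose $\ell=(\delta\varepsilon^2)^{-1/3}$. The right side becomes $C(\varepsilon/\delta)^{1/3}$, which proves (5.1).

### B. Upper bound on $R_c$

The idea is that a thin ring of $\rho$ can be reconstructed from a small sample of the boxes. It therefore has low entropy, and (4.11) applies.

Since $W$ increases with $\delta$, it suffices to prove $W\le C\eta$ for small $\eta$ with
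$$
\delta=\frac{\eta^{23}}{\ell_c(\ln\ell_c)^{5/2}} .
$$
We use a tiling at scale $\ell=\eta/\varepsilon$. For large $\ell_c$ we have $\delta\ge N^{-1/2}$ and $1\le\ell\le\ell_c$.

We first note that any $u$ supported in one box satisfies
$$
\|\Pi u\|^2\le C\delta\ell\,\|u\|^2 .
\tag{5.3}
$$
To see this, write $k=(j_1b_1+j_2b_2)/\sqrt N$, where $b_1,b_2$ is the reciprocal basis. At each point of the annulus, $|k\cdot b_i|\ge c|k|$ for at least one $i$. The part on which this holds for $i=2$ has at most $C\delta\sqrt N$ points on each line of fixed $j_1$.

In the second coordinate, $u$ occupies a fraction at most $C\ell/\sqrt N$ of the period. The Cauchy–Schwarz and Parseval relations in that coordinate give
$$
|u_k|^2\le C\ell N^{-1/2}\sum_{j_2}|u_k|^2 .
$$
Summing over this part of the annulus, and treating $i=1$ in the same way, proves (5.3).

Next we use Maurey's sampling argument [18]. Let $M$ be the number of boxes, which is of order $N/\ell^2$, and let $m=\lceil M\delta\ell/\eta^2\rceil$. For fixed $\psi$, pick $m$ boxes $Q_i$ independently and uniformly, and form
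$$
U=\frac Mm\sum_{i=1}^m\Pi(1_{Q_i}\sigma_{Q_i}).
$$
The sampling average of $U$ is $\Pi\rho^\ell$. By (5.3), its mean square deviation is at most $CM^2\delta\ell^3/m\le C\eta^2N$. So for every $\psi$ there is a choice of boxes with
$$
\|U-\Pi\rho^\ell\|\le C\eta\sqrt N,\qquad\text{and hence}\qquad\|U\|\le C\sqrt N .
\tag{5.4}
$$

Each possible $U$ is specified by an unordered list of $m$ pairs $(Q,\sigma)$ with $\sigma\in\mathcal S_Q$. There are at most $(C+C\ell_c^7M/m)^m$ such lists. For large $\ell_c$ we have $M/m\le\ell_c$ and $M\delta\ell/\eta^2\ge1$. The number of lists is therefore at most $e^{SN}$, with
$$
S=C\,\frac{\delta\ln\ell_c}{\ell\eta^2}=C\,\frac{\eta^{20}}{\ell_c^2}.
$$

Let $U'$ be $U$ truncated to $[-1/\eta,1/\eta]$. Applying (4.11) to the family of all the functions $\eta U'$ gives
$$
\overline{\Big\langle\max_U\int U'\mathcal L\rho\Big\rangle}\le C\eta N .
\tag{5.5}
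$$

The multiplier of $\mathcal L$ is bounded below on the annulus. For the $U$ in (5.4), it follows that
$$
\begin{aligned}
c\|\Pi\rho\|^2\le\int(\Pi\rho)\,\mathcal L\rho
={}&\int U'\mathcal L\rho+\int(\Pi\rho-U)\,\mathcal L\rho\\
&+\int(U-U')\,\mathcal L\rho^\ell+\int(U-U')\,\mathcal L(\rho-\rho^\ell).
\end{aligned}
$$
The first term is controlled by (5.5). The remaining three are bounded, respectively, by
$$
C\big(\|\rho-\rho^\ell\|+\eta\sqrt N\big)\|\rho\|,\qquad C\eta\|U\|^2,\qquad C\|U\|\,\|\rho-\rho^\ell\| .
$$
For the middle one we used $|U-U'|\le\eta U^2$ and the boundedness of $\rho^\ell$. By (4.5), (4.6) and (5.4), each has mean at most $C\eta N$. Hence $W\le C\eta$, which proves (5.2).

### C. Order in real space

The same length governs the usual order parameter. For a tiling at scale $L\ge2$, define
$$
\mathcal M(L)=\frac1N\sum_Q\overline{\Big\langle\max_{1\le|k|\le5}\Big|\int_Q\rho\,e^{-ik\cdot r}\Big|\Big\rangle}.
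$$
The maximum allows each box to choose its own orientation and spacing. Under the assumptions of the theorem,
$$
e^{-G^2/4}-C\Big[\frac{L(\ln\ell_c)^{3/2}}{\ell_c}+\frac1L\Big]\le\mathcal M(L)\le C\Big[\frac{\ell_c^2\ln L}{L^2}\Big]^{1/10}.
\tag{5.6}
$$

For $L\le\ell_c$ the lower bound follows from (4.5), by choosing $k$ to be a shortest reciprocal vector of $\sigma_Q$. For larger $L$ it is trivial.

For the upper bound, apply (4.11) to the functions $u=\sum1_Q\cos(k_Q\cdot r+\phi_Q)$. Take each $k_Q$ and $\phi_Q$ from a grid of spacing $L^{-2}$, so that $S=CL^{-2}\ln L$. If this exceeds $\ell_c^{-2}$, the bound already follows from (4.6).

Except within unit distance of the box boundaries, $\mathcal Lu$ equals $u$ times the multiplier at $k_Q$. By (4.6), these boundary layers and the grid together produce an error at most $CL^{-1/2}$ in $\mathcal M$. This is absorbed in the right side of (5.6). The upper bound needs only the assumptions of Sec. IV B, and is independent of (2.5).

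## VI. DISCUSSION AND SUMMARY

We have shown that the width of the first peak of the structure factor obeys the LO law up to logarithms. For every fixed $\theta>0$,
$$
\lim_{\alpha_T\to-\infty}\frac{\ln R_c}{\ln|\alpha_T|}=1,
$$
uniformly for $N\ge\ell_c^4$. The exponent found in Ref. [3] from parquet graphs at weak disorder is thus exact for the disordered model, at any disorder strength.

The theorem also determines the dependence on the disorder when it grows with $|\alpha_T|$. If $\theta=|\alpha_T|^a$ with $0\le a<2$, then $R_c=|\alpha_T|^{1-a/2+o(1)}$. The connection with the LO argument does not require a crystalline phase in the pure system. It requires only the local rigidity (3.9), which is a property of the energy.

Several questions remain open. The logarithms are unlikely to be optimal, and they hide the prefactor at fixed small $\theta$. We therefore cannot test the linear correction in $\theta$ proposed in Ref. [3]. The theorem makes no statement about $\theta=0$, so it does not decide whether the pure film freezes. It also leaves room for slowly decaying correlations beyond $R_c$, of the kind predicted by elastic theories [19]. In three dimensions a Larkin volume is expected to hold enough elastic energy to contain defects, and (3.9) would have to be replaced by an estimate that tolerates them.

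## APPENDIX: EVALUATION OF KERNELS

Here we derive (4.7). Extend all functions from the torus to the plane, and put $y=r'-r$. The projector has the kernel
$$
P(r,r')=\exp\big(-y^2/4-i\,r\wedge r'/2\big).
$$
With the covariant derivative $\nabla_A=\nabla-iJr/2$, we have $\nabla_AP=\tfrac12(1+iJ)y\,P$. In particular, $|\nabla_A^j\psi|\le C_j\rho_*^{1/2}$ for any LLL function $\psi$, which gives (2.6).

The function $z\psi$ is also in the LLL, so $\int_{r'}(y_1+iy_2)P\psi=0$. It follows that
$$
\int_{r'}y\,P(r,r')\psi(r')=\nabla_A\psi,\qquad J\nabla_A\psi=-i\nabla_A\psi .
$$
Expanding $f(r')$ about $r$ now gives
$$
iP(f\psi)=(V+R)\psi,\qquad V=if+v\cdot\nabla_A ,
$$
where $R$ has the kernel $iPf_2$ with
$$
f_2=f(r')-f(r)-y\cdot\nabla f(r).
$$

The operator $e^{tV}$ composes a function with $\Phi_t$ and multiplies it by a phase. Hence $\rho_t=|\psi_t|^2$, where $\psi_t=e^{-tV}e^{itPfP}\psi$. Its derivatives at $t=0$ are
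$$
\dot\psi=R\psi,\qquad\ddot\psi=(R^2-[V,R])\psi .
\tag{A1}
$$

Let primes denote evaluation at $r'$. Integrating by parts and using $\nabla\cdot v=0$, we find that $[V,R]$ has the kernel
$$
iP\,\big[f_2f_3+v\cdot(\nabla+\nabla')f_2+(v'-v)\cdot\nabla'f_2\big],
\tag{A2}
$$
where
$$
f_3=\tfrac12(v-v')\cdot y+i\big[f-f'+\tfrac12(\nabla f+\nabla'f')\cdot y\big].
$$

By Taylor's formula, each of $f_2$, $f_3$, $v'-v$ and $\nabla'f_2$ is at most $C\ell^{-1}(1+|y|)^2$. The function $(\nabla+\nabla')f_2$ is the Taylor remainder of $\nabla f$, and so is at most $C\ell^{-2}(1+|y|)^2$. The same bounds hold after one or two derivatives with respect to $r$.

Each covariant derivative of $P$ contributes only a polynomial in $y$. The kernels of $R$ and $[V,R]$ vanish unless $r$ or $r'$ lies in a periodic image of $3Q$. Together with their first two covariant derivatives, they are therefore bounded by
$$
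C\ell^{-1}m_Q(r)e^{-2|y|}\qquad\text{and}\qquad C\ell^{-2}m_Q(r)e^{-2|y|},
$$
respectively. The kernel of $R^2$ and its first two covariant derivatives are then bounded by $C\ell^{-2}m_Q(r)e^{-|y|}$.

By (A1) and the Cauchy–Schwarz inequality, for $j\le2$,
$$
|\nabla_A^j\dot\psi|\le C\ell^{-1}m_Q\rho_*^{1/2},\qquad
|\nabla_A^j\ddot\psi|\le C\ell^{-2}m_Q\rho_*^{1/2}.
$$
Inserting these bounds in $\dot\rho=2\operatorname{Re}\bar\psi\dot\psi$ and $\ddot\rho=2|\dot\psi|^2+2\operatorname{Re}\bar\psi\ddot\psi$ gives (4.7).
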